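\documentclass[11pt,runningheads,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newcommand\per{\operatorname{per}}
\newcommand\sharpp{\ensuremath{\mathsf{\#P}}}
\newcommand\fp{\ensuremath{\mathsf{FP}}}
\newcommand\pp{\ensuremath{\mathsf{PP}}}
\newcommand\e{\ensuremath{\mathsf{E}}}
\newcommand\aczero{\ensuremath{\mathsf{AC}^0}}
\newcommand\dlogtime{\ensuremath{\mathsf{DLOGTIME}}}
\newcommand\dtime{\ensuremath{\mathsf{DTIME}}}

\begin{document}

\mainmatter

\title{An Elementary Proof of the Lower Bound on Uniform Threshold Circuits
  for the Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Elementary Lower Bound for the Permanent}
\institute{}

\maketitle

\begin{abstract}
  Koiran and Perifel proved that no \dlogtime-uniform family of threshold
  circuits of polynomial size and depth $o(\log\log n)$ computes the
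  permanent. We give a short proof that uses no completeness theorem for the
  permanent. One congruence, obtained from Fermat's little theorem, takes its
  place.\bigskip

  \textbf{Keywords.} Permanent, threshold circuits, uniformity, lower bound,
  exact cover.
\end{abstract}

\section{Introduction}

Since Valiant proved it \sharpp-complete~\cite{valiant}, the permanent of 0-1
matrices has been a natural target for circuit lower bounds. Superpolynomial
bounds for general arithmetic circuits have recently been
announced~\cite{openai-arith}, but they concern the formal polynomial and do
not cover circuits that operate on bits, such as threshold circuits.

For these, the superpolynomial bounds rely on some form of \emph{uniformity}.
Building on work with Gore on circuits with modular gates~\cite{AG},
Allender~\cite{allender} treated uniform threshold circuits of constant depth.
Koiran and Perifel~\cite{KP} then allowed the depth to grow.

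\begin{theorem}[Koiran and Perifel]\label{th_main}
  No \dlogtime-uniform family of threshold circuits of size $m^{O(1)}$ and
  depth $o(\log\log m)$ computes the permanent of $m\times m$ matrices with
  entries in $\{0,1\}$.
\end{theorem}

Chen, Kabanets and Kinne~\cite{CKK} later gave a framework that contains these
results, as well as one of Jansen and Santhanam~\cite{JS}, and tolerates a
little advice.

The proofs of Theorem~\ref{th_main} that we know all import the same
substantial result: the 0-1 permanent is hard for \sharpp\ under
\dlogtime-uniform \aczero\ reductions. Behind it lie Valiant's gadgets, the
removal of negative weights, Zank\'o's many-one version~\cite{zanko}, and a
check that every stage is uniform~\cite{AG}. Hardness under polynomial-time
reductions is not a substitute, because the reduction has to be applied to
instances too large to write down. Valiant's theorem has other
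proofs~\cite{BH,aaronson,LMW}, but they too pass through weighted matrices,
and they are stated for polynomial time.

We do without this result. Given a Boolean circuit and a large enough prime
$p$, we write down a graph whose permanent is, modulo $p$ and up to a known
sign, the number of satisfying assignments. The graph is unweighted from the
start, and its analysis is a three-line computation (Lemma~\ref{lemma_cover}).
It is used twice.
\begin{enumerate}
\item With several primes, it shows that uniform circuits for the permanent
  make counting easy (Corollary~\ref{cor_count}).
\item With one fixed prime, it expresses any language in \e\ by the permanent
  of an exponentially large matrix whose entries are easy to compute
  (Corollary~\ref{cor_matrix}).
\end{enumerate}
Counting then lets us evaluate the supposed circuit on that matrix one layer
at a time (Lemma~\ref{lemma_eval}), fast enough to violate the time hierarchy
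theorem.

This last step, and the overall plan, are due to Koiran and Perifel. Here each
layer is stored as a small circuit, in the spirit of the collapse arguments
of~\cite{JS,CKK}, so that the same algorithm handles every layer. Together
with the congruence, this removes from the proof in~\cite{KP} the completeness
theorem, its scaling to exponential time, the composition of uniform circuit
families, and the lemma that controls exponents through a \pp-complete
language. From complexity theory we take only the computation table of a Turing
machine and the deterministic time hierarchy.

We have not found Lemma~\ref{lemma_cover} in the literature, but its
ingredients have precedents. Working modulo small primes and simulating weights
by extra vertices go back to~\cite{valiant}. Cancelling unwanted terms of a
permanent by factoring a binomial over the roots of unity appears, for another
purpose, in \cite[Chapter~5, Lemma~6.1]{openai-ten}; see
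also~\cite[Section~4]{guo}. The encoding of circuits by exact covers is a
routine reduction in the style of Karp~\cite{karp}.

\textit{Organization of the paper --- } Section~\ref{sec_prelim} fixes the
conventions and states the two textbook results that we use.
Section~\ref{sec_technical} contains the whole proof.

\section{Preliminaries}\label{sec_prelim}

\subsection{Boolean circuits}

The gates of a \emph{Boolean circuit} are inputs, constants, negations, and
$\land$ or $\lor$ gates of fan-in two. One gate is designated as the output.
The \emph{degree} of a gate is the number of wires entering or leaving it. We
write $\#K$ for the number of assignments on which the circuit $K$ outputs 1.
If $K$ has no inputs, this is just its value.

\subsection{Threshold circuits and uniformity}

A \emph{threshold circuit} may also have $\land$, $\lor$ and majority gates of
any fan-in. The value of such a gate, or of a negation, is determined by its
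label, the number of wires entering it, and the number of these that carry 1.
The \emph{depth} of a gate is the length of the longest path ending there.

A family $(C_m)$ \emph{computes the permanent} if, on every $m\times m$ 0-1
matrix $M$, the outputs of $C_m$ are the binary digits of
$\per M=\sum_\sigma\prod_u M_{u,\sigma(u)}$. A single-output circuit that takes
the position of the digit as an extra input is covered too: place $m^2$ copies
side by side.

We describe $C_m$ by a list of $m^{O(1)}$ records of $O(\log m)$ bits. A record
is blank, or gives a gate with its label, or a wire with its two ends, or the
gate that carries a specified output digit. We call the family \emph{uniform}
if the $r$-th record can be computed from $(m,r)$ in time $(\log m)^{O(1)}$.
Polynomial-size \dlogtime-uniform families are uniform in this sense. This
holds whether they are defined by access to the bits of such a list, as
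in~\cite{KP}, or by the direct connection language. In the latter case,
enumerate all candidate records and leave the false ones blank.

\subsection{Complexity classes}

Let $\e=\dtime(2^{O(n)})$. The time hierarchy theorem~\cite{HS} gives
$\e\not\subseteq\dtime(2^n)$.

The inclusion $\sharpp\subseteq\fp$ means that, for every polynomial-time
predicate $R(z,y)$ with $|y|$ a fixed polynomial in $|z|$, the number of $y$
satisfying $R(z,y)$ is computable from $z$ in polynomial time. One can then
also find such a $y$, if there is one, by fixing its bits in turn.

The first $T\geq n$ steps of a one-tape machine on a word of length $n$ form a
table with $O(T)$ rows and columns. Each cell is a fixed function of the three
nearest cells in the row above. Using one copy of a fixed circuit per cell
gives the following standard facts (see~\cite[Section~8.2]{papa}).
\begin{description}
\item[(T1)] For a fixed polynomial-time algorithm with a one-bit answer, a
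  Boolean circuit simulating it on words of length $n$ can be built in time
  $n^{O(1)}$.
\item[(T2)] Let $A\in\e$. For each word $x$ of length $n$ there is a Boolean
  circuit $K_x$ without inputs whose value is 1 exactly when $x\in A$. Its
  degrees are bounded by a constant depending only on $A$. A gate is named by
  $O(n)$ bits: a row, a column, and a position in the fixed circuit. Given $x$
  and a name, one can tell in time $n^{O(1)}$ whether it names a gate and, if
  so, find its label, its wires, and whether it is the output.
\end{description}

\section{Technical developments}\label{sec_technical}

Let $p$ be a prime, and let $S_1,\dots,S_q$ be subsets of a finite set $U$,
not necessarily distinct, each with exactly $p-1$ elements. An \emph{exact
cover} is a set $I\subseteq\{1,\dots,q\}$ such that each element of $U$ lies in
$S_i$ for exactly one $i\in I$. Define an undirected graph $G$ with
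\begin{itemize}
\item a vertex for each element of $U$;
\item for each $i\leq q$ and each $a\in\{1,\dots,p-1\}$, a \emph{hub} $(i,a)$
  adjacent to all the elements of $S_i$;
\item for each hub $(i,a)$, a further $a$ vertices, its \emph{leaves}, each
  adjacent only to that hub and, by a loop, to itself.
\end{itemize}
We write $\per G$ for the permanent of its 0-1 adjacency matrix.

\begin{lemma}\label{lemma_cover}
  We have $\per G\equiv\sum_I(-1)^{q-|I|}\pmod p$, where $I$ ranges over the
  exact covers.
\end{lemma}
\begin{proof}
  The permanent counts the permutations $\sigma$ that send every vertex to a
  neighbour. Such a permutation either fixes a leaf or exchanges it with its
  hub. So there are two possibilities at a hub $h=(i,a)$. Either $h$ is
  exchanged with one of its $a$ leaves, the others being fixed; or all its
  leaves are fixed, and $\sigma(u)=h$ and $\sigma(h)=v$ for some $u,v\in S_i$.
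  A choice at every hub defines a permutation precisely when each element of
  $U$ is used once as $u$ and once as $v$. Hence $\per G$ is the coefficient of
  $\prod_{u\in U}X_uY_u$ in
  \[
    \prod_{i=1}^q\,\prod_{a=1}^{p-1}(a+t_i),\qquad\text{where}\quad
    t_i=\Bigl(\sum_{u\in S_i}X_u\Bigr)\Bigl(\sum_{v\in S_i}Y_v\Bigr).
  \]
  To find this coefficient modulo $p$, we may work modulo $p$ and modulo the
  squares of the variables. Then
  \begin{align*}
    \prod_{a=1}^{p-1}(a+t_i)&\equiv t_i^{\,p-1}-1
      &&\text{by Fermat's little theorem,}\\
    &\equiv \bigl((p-1)!\bigr)^2\prod_{u\in S_i}X_uY_u-1
      &&\text{because $|S_i|=p-1$,}\\
    &\equiv \prod_{u\in S_i}X_uY_u-1
      &&\text{because $(p-1)!\equiv-1$.}
  \end{align*}
  Multiply over $i$, and let $I$ be the set of factors from which the monomial
  is taken. The result is $\prod_{u\in U}X_uY_u$ exactly when $I$ is an exact
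  cover, and its sign is $(-1)^{q-|I|}$.\qed
\end{proof}

Now let $K$ be a Boolean circuit with $N$ gates, all of degree at most $p-2$. A
\emph{state} of a gate consists of a bit for each entering wire, together with
a value for the gate that is correct for those bits. An input may take either
value, and for the output we keep only the states of value 1. Let $q\leq4N$ be
the total number of states.

Put in $U$ two elements $w^0,w^1$ for each wire $w$, and $p-1-\deg g\geq1$
\emph{private} elements for each gate $g$. To each state of $g$ associate the
set consisting of
\begin{itemize}
\item all the private elements of $g$;
\item $w^b$ for each wire $w$ leaving $g$, where $b$ is the value of $g$ in
  this state;
\item $w^{1-b}$ for each wire $w$ entering $g$, where $b$ is the bit that the
  state gives to $w$.
\end{itemize}
Each set has $p-1$ elements. Let $G(K,p)$ be the graph of this set system.

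\begin{lemma}\label{lemma_circuit}
  We have $\per G(K,p)\equiv(-1)^{q-N}\,\#K\pmod p$.
\end{lemma}
\begin{proof}
  The private elements are covered once each exactly when one state is chosen
  at every gate. For such a choice, $w^0$ and $w^1$ are covered once each
  exactly when the bit sent along $w$ equals the bit received. Thus the exact
  covers correspond bijectively to the computations of $K$ with output 1, and
  each consists of $N$ sets. Apply Lemma~\ref{lemma_cover}.\qed
\end{proof}

Letting the prime vary, we recover the form of Valiant's theorem that we need.

\begin{corollary}\label{cor_count}
  If the permanent of 0-1 matrices is computable in polynomial time, then
  $\sharpp\subseteq\fp$.
\end{corollary}
\begin{proof}
  By (T1), it suffices to compute $\#K$ for a given circuit $K$. If $K$ has $N$
  gates, its degrees are at most $2N$. Take the first $N$ primes
  $p\geq2N+2$, which are polynomial in $N$ by Chebyshev's estimate. For each of
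  them $G(K,p)$ has $O(Np^2)$ vertices, and Lemma~\ref{lemma_circuit} gives
  $\#K\bmod p$. The product of these primes exceeds $2^N\geq\#K$, so Chinese
  remaindering gives $\#K$.\qed
\end{proof}

Keeping the prime fixed, we can handle circuits of exponential size.

\begin{corollary}\label{cor_matrix}
  For every $A\in\e$ there are a prime $p$, an integer $k\geq1$ and, for each
  word $x$ of length $n\geq1$, a 0-1 matrix $M_x$ of order $2^{kn}$ such that
  \[
    x\in A\iff\per M_x\not\equiv0\pmod p.
  \]
  The entry $M_x(u,v)$ is computable from $(x,u,v)$ in time $n^{O(1)}$.
\end{corollary}
\begin{proof}
  Take the circuits $K_x$ of (T2), and a prime $p$ exceeding their degree bound
  by at least 2. Since $\#K_x$ is 0 or 1, Lemma~\ref{lemma_circuit} gives the
  equivalence for the graph $G(K_x,p)$.

  Assign each vertex of this graph to a gate. Private elements, hubs and leaves
  go to their own gate, and $w^0,w^1$ go to the gate that $w$ enters. As $p$ is
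  fixed, a vertex is named by a gate and a bounded index, hence by $kn$ bits
  for some constant $k$. Adjacency of two vertices is read off from the states
  and wires of their two gates, which (T2) provides in time $n^{O(1)}$.
  Finally, make each unused $kn$-bit string a vertex adjacent only to itself.
  This leaves the permanent unchanged, and we let $M_x$ be the resulting
  adjacency matrix.\qed
\end{proof}

It remains to evaluate a shallow circuit on $M_x$ without writing either of
them down.

\begin{lemma}\label{lemma_eval}
  Suppose that $\sharpp\subseteq\fp$ and that a uniform family $(C_m)$ of
  threshold circuits of depth $d(m)$ computes the permanent. Let $p$, $k$ and
  $M_x$ be as in Corollary~\ref{cor_matrix}. There is a constant $c\geq2$ such
  that, given $x$ of length $n\geq2$ and an integer $D>d(2^{kn})$, one can
  compute $\per M_x\bmod p$ in time $n^{c^D}$.
\end{lemma}
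\begin{proof}
  Put $m=2^{kn}$. Gate names and positions in the list describing $C_m$ have
  $O(n)$ bits, and each record is computable in time $n^{O(1)}$. Consider the
  following algorithm. Its input is $x$, a name $g$, and a Boolean circuit $V$
  that maps names to bits.
  \begin{quote}
    Find the label of $g$ in the list, and return 0 if there is none. If $g$ is
    a constant, return it. If $g$ is the input $(u,v)$, return $M_x(u,v)$.
    Otherwise count the wires $h\to g$, count those with $V(h)=1$, and return
    the value that the label of $g$ prescribes for these two numbers.
  \end{quote}
  Since $\sharpp\subseteq\fp$, the search and the two counts take time
  polynomial in the length of $(x,V)$. By (T1), we can therefore build from
  $(x,V)$, in polynomial time, a Boolean circuit $V'$ such that $V'(g)$ is the
  answer of the algorithm. If $V$ gives the true values in $C_m(M_x)$ of all
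  gates of depth less than $j$, then $V'$ does so for all gates of depth less
  than $j+1$.

  Start with a circuit $V_0$ that always outputs 0, and put $V_{j+1}=V_j'$.
  Then $V_D$ gives the value of every output of $C_m(M_x)$. Count the pairs
  $(r,z)$ such that record $r$ names a gate $g$ as the output digit of weight
  $2^i$, $V_D(g)=1$, and $0\leq z<(2^i\bmod p)$. This count is congruent to
  $\per M_x$ modulo $p$, and it takes time polynomial in the length of
  $(x,V_D)$.

  Every round is a run of the same algorithm. So there is a constant $b\geq2$
  such that $(x,V_0)$ has length at most $n^b$, and each round, as well as the
  final count, takes time at most $s^b$ on data of length $s$. In particular
  the output of a round has length at most $s^b$. The total time is at most
  $(D+1)\,n^{b^{D+2}}$, which is at most $n^{c^D}$ for a suitable constant
  $c$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th_main}]
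  Suppose that a uniform family $(C_m)$ of depth $d(m)=o(\log\log m)$ computes
  the permanent. We can write out $C_m$ and evaluate it in time $m^{O(1)}$, so
  $\sharpp\subseteq\fp$ by Corollary~\ref{cor_count}.

  Let $A\in\e$. Take $p$, $k$ and $M_x$ from Corollary~\ref{cor_matrix} and $c$
  from Lemma~\ref{lemma_eval}, and put $D=\lfloor\frac12\log_c n\rfloor$. Since
  $d(2^{kn})=o(\log n)$, we have $D>d(2^{kn})$ for all large $n$. For these
  lengths, Lemma~\ref{lemma_eval} decides whether $x\in A$ in time
  $n^{c^D}\leq n^{\sqrt n}=2^{o(n)}$. The finitely many shorter words are
  handled by a table. Hence $\e\subseteq\dtime(2^n)$, contrary to the time
  hierarchy theorem.\qed
\end{proof}

\begin{remark}
  The lower bound is also stated in~\cite{KP} for arithmetic circuits. With
  gates of fan-in two, as defined there, that case is immediate: a circuit of
  depth $d$ depends on at most $2^d$ variables, while the permanent depends on
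  $m^2$.
\end{remark}

\end{document}
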